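\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\title[A direct proof of universality of descendent integrals]{A direct proof of universality of descendent integrals for stable sheaves on $K3$ surfaces}
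\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oberdieck deduced from Markman's monodromy operators that descendent integrals over moduli spaces of stable sheaves on $K3$ surfaces are universal. We prove this by a computation on a fixed moduli space. Descendents are traces of powers of the Atiyah class, and contraction with the Poisson bivector acts on them like the Laplacian on traces of matrices. Iterating it evaluates every integral in terms of the Mukai pairing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Descendent integrals}
Consider a projective $K3$ surface $S$ and a fine, proper moduli space $M$ of Gieseker stable sheaves on $S$. Write $v$ for their Mukai vector and $2n$ for the dimension of $M$. A universal sheaf $\CF$ on $M\times S$ gives rise to the descendents
\[
\tau_k(\gamma)=\pi_{M*}\big(\ch_k(\CF)\,\pi_S^*\gamma\big),\qquad \gamma\in H^*(S,\BQ).
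\]
We are concerned with the numbers
\begin{equation}\label{integral}
\int_M\tau_{k_1}(\gamma_1)\cdots\tau_{k_\ell}(\gamma_\ell)\,P(c_r(T_M)),
\end{equation}
where $P$ is a polynomial. Our purpose is to give a direct proof of the following theorem.

\begin{thm}[Oberdieck \cite{Ob}]\label{thm:main}
There is an effective procedure which expresses each integral \eqref{integral} through integrals of the same kind over the Hilbert scheme of $n$ points of a $K3$ surface.
\end{thm}

The precise statement behind it, also from \cite{Ob}, is the universality Theorem~\ref{thm:univ}.

\subsection{Segre numbers}
Suppose that $\rho=\rk(v)>0$, and put $\overline\CF=\CF\otimes\det(\CF)^{-1/\rho}$, understood on the level of Chern characters. For $\alpha\in K(S)$ and $\gamma\in H^*(S)$ set
\[
\alpha_M=-\pi_{M*}\big(\ch(\overline\CF)\,\ch(\alpha)\,\td_S\big),\qquad
\mu(\gamma)=-\pi_{M*}\big(\ch_2(\overline\CF)\,\gamma\big).
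\]
Throughout, the Chern classes of an even cohomology class are obtained by treating it as a Chern character. Universality has the following consequence, conjectured in \cite[Conjecture~5.1]{GK}.

\begin{thm}[Oberdieck \cite{Ob}]\label{thm:GK}
Let $L\in H^2(S)$ and $u\in\BC$. If $\alpha,\beta\in K(S)$ satisfy
\[
\rk(\beta)=\rk(\alpha)/\rho,\quad v_2(\beta)=\rho\,v_2(\alpha),\quad c_1(\beta)^2=c_1(\alpha)^2,\quad c_1(\beta)\cdot L=c_1(\alpha)\cdot L,
\]
where $v_2$ is the degree $4$ part of the Mukai vector, then
\[
\int_M c(\alpha_M)\,e^{\mu(L)+u\mu(\pt)}=\int_{S^{[n]}}c(\beta_{S^{[n]}})\,e^{\mu(L)+u\rho\,\mu(\pt)}.
\]
Here $\pt\in H^4(S)$ is the point class.
\end{thm}

\subsection{The method and earlier work}
The proof in \cite{Ob} rests on Markman's theorem \cite{Mon} that isometries of Mukai lattices lift to isomorphisms between the cohomology rings of moduli spaces. The lifts are built from deformations and Fourier--Mukai transforms, and are extended to complex isometries by Zariski density. Later applications, such as \cite{Wang}, follow the same route.

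We replace all of this by the two formulas of Proposition~\ref{prop:D}. They describe how contraction $\sD$ with the Poisson bivector of $M$ acts on descendents. Since $\sD^n\colon\Omega_M^{2n}\to\CO_M$ is an isomorphism, they determine all integrals up to one constant, which is fixed by the class of a point. For $n\ge 2$ we need only two facts about $M$: the description of its tangent bundle, and the formula for its diagonal \cite{Gen}. The latter is a Porteous computation which also underlies \cite{Mon}. We do not use that $M$ deforms to a Hilbert scheme. On the other hand, we do not recover Markman's statements on monodromy or on integral cohomology.

Several ingredients are borrowed. Contracting Atiyah classes with the Poisson bivector is the basic operation of Rozansky--Witten theory \cite{Kap,HS,RW}. Proposition~\ref{prop:cardy} combines the Hochschild--Kostant--Rosenberg isomorphism in the form of \cite{Markarian,Cal}, its multiplicativity (Kontsevich, see \cite{CVdB}), and a version for families of the Cardy condition of \cite{CW}. For a $K3$ surface there is a short proof, which we include. The operator $\sD$ and the derivations of Section~\ref{sec:univ} belong to the Lie algebra of \cite{LL,Verb}. Such derivations appear in \cite{Mon,Ob}, where their action on descendents is deduced from the monodromy theorem. For Hilbert schemes, dual Lefschetz operators were computed in terms of Nakajima operators in \cite{ObLie}.

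\subsection{Plan}
Section~\ref{sec:2} computes $\sD$ and proves Theorems~\ref{thm:univ} and~\ref{thm:main}. Section~\ref{sec:GK} recalls how Theorem~\ref{thm:GK} follows.

\section{Universality by contraction}\label{sec:2}

\subsection{Basic definitions}
Let $\Lambda=H^*(S,\BZ)$, with the Mukai pairing $(x,y)=-\int_Sx^\vee y$, where $\vee$ changes the sign on $H^2(S)$. Put $\Lambda^{1,1}=H^0\oplus H^{1,1}\oplus H^4\subset\Lambda_\BC$, and fix a holomorphic $2$-form $\sigma$ with $\int_S\sigma\bar\sigma=1$. We also need the symmetric form
\[
\langle x,y\rangle=\int_Sx^\dagger y,\qquad x^\dagger=(-1)^px\ \text{ for }x\in H^{p,q}(S).
\]
It equals $-(\ ,\ )$ on $\Lambda^{1,1}$, and $(\ ,\ )$ on the orthogonal complement $\BC\sigma\oplus\BC\bar\sigma$.

A \emph{family} over a smooth projective variety $T$ is an object $E\in D^b(T\times S)$. Its Mukai vector is $v(E)=\ch(E)\sqrt{\td_S}\in H^*(T)\otimes\Lambda_\BC$. Operations on $\Lambda_\BC$ are extended $H^*(T)$-linearly. For the family $\CO_\Delta$ over $T=S$, the class $v(\CO_\Delta)=\Delta_*(\td_S^{-1/2})$ is a nondegenerate tensor.

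The moduli space $M$ is smooth and projective, and $(v,v)=2n-2$. Until Section~\ref{sec:dim2} we assume $n\ge2$. We use Markman's normalization \cite{Mon}:
\[
\lambda=\frac{\big[\pi_{M*}(v(\CF)\,v^\vee)\big]_2}{(v,v)},\qquad u_v=e^\lambda\,v(\CF),\qquad B(x)=\pi_{M*}(u_v\,x^\vee),
\]
where $[-]_2$ is the part in $H^2(M)$, so that $\lambda$ is a rational divisor class. Let $B_i(x)$ be the part of $B(x)$ in $H^{2i}(M)$. Then $B_0(x)=-(x,v)$, and the choice of $\lambda$ gives $B_1(v)=0$.

Let $y_\nu$, $y^\nu$ be bases of $\Lambda_\BQ$ which are dual under the Mukai pairing, and set
\[
W=\sum_{i,j,\nu}(-1)^iB_i(y_\nu)\otimes B_j(y^\nu)\in H^*(M\times M).
\]
By Grothendieck--Riemann--Roch, $-W$ is $e^{-\lambda}\otimes e^{\lambda}$ times the Chern character of the relative Ext complex of the two pullbacks of $\CF$ to $M\times M\times S$. The two facts we need are these.

\begin{enumerate}
\item[(I)] The complex $R\pi_{M*}R\mathcal{H}om(\CF,\CF)$ has cohomology sheaves $\CO_M$, $T_M$, $\CO_M$ in degrees $0$, $1$, $2$. The identifications are given by the identity of $\CF$, the Kodaira--Spencer map (induced by the Atiyah class) and the trace \cite[Sections~10.1 and~10.2]{HL}.
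\item[(II)] The diagonal of $M\times M$ has class $c_{2n}(W)$ \cite[Theorem~1 and Remark~3(1)]{Gen}.
\end{enumerate}
By (II), the $B_i(x)$ generate $H^*(M,\BQ)$. From (I), and from (II) restricted to $\{m\}\times M$, we get
\begin{equation}\label{tangent-point}
\ch(T_M)=2+W|_{\Delta},\qquad \int_Mc_{2n}\big(-B(v)\big)=1.
\end{equation}

\subsection{The Cardy identity}\label{sec:cardy}
From now on all functors are derived. The hypercohomology of the commutative algebra $R_T=\Sym(\Omega_T[1])=\bigoplus_p\Omega_T^p[p]$ is the ring $H^*(T,\BC)$, with $H^{p,q}$ in degree $q-p$. An \emph{element} of $K\in D^b(T)$ will mean a hypercohomology class of $K\otimes R_T$ of even degree. We describe morphisms in the symmetric monoidal category $D^b(T)$ by formulas with variables, as in linear algebra. They all have even degree, so the formulas carry no signs.

Let $\pi\colon T\times S\to T$ be the projection. For families $E$, $G$ put $\CA(E,G)=\pi_*(E^\vee\otimes G)$. The form $\sigma$ identifies $\pi^!$ with $\pi^*[2]$ and gives a trace
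\[
\Tr\colon\CA(E,E)\to\CO_T[-2],\qquad\Tr(\phi)=\int_S\sigma\tr(\phi).
\]
By Serre duality, $\Tr(\phi\psi)=\Tr(\psi\phi)$ is a perfect pairing between $\CA(E,G)$ and $\CA(G,E)$. We denote its copairing $\CO_T[-2]\to\CA(E,G)\otimes\CA(G,E)$ by the symbol $\sum\phi_\mu\otimes\phi^\mu$. Thus $\sum\phi_\mu\Tr(\phi^\mu\phi)=\phi$, and an endomorphism $f$ of $\CA(E,G)$ has trace $\sum\Tr(f(\phi_\mu)\phi^\mu)$.

Normalize Atiyah classes so that $\ch=\tr\exp$. Write the Atiyah class of $E$ as $a_E+b_E$, according to $\Omega_{T\times S}=\Omega_T\oplus\Omega_S$. Then $a_E$ is an element of $\CA(E,E)$. The Atiyah class of $\CA(E,G)$ is
\begin{equation}\label{atiyah}
\phi\mapsto a_G\phi-\phi a_E,
\end{equation}
by the Leibniz rule and because $\pi_*$ commutes with taking first jets along $T$. The class $b_E$ is induced by the universal Atiyah class $b\colon\CO_\Delta\to\Delta_*\Omega_S[1]$ on $S\times S$.

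A morphism of kernels on $S\times S$ induces a natural transformation of functors on $D^b(T\times S)$, compatible with tensoring by objects from $T$. Hence $b_E$ commutes with $a_E$. For the same reason the Hochschild cohomology ring
\[
Z=\Ext^*_{S\times S}(\CO_\Delta,\CO_\Delta)
\]
acts on every family, and its left and right actions on $\CA(E,G)$ agree. We write $\star$ for its product.

\begin{prop}\label{prop:cardy}
There is a linear identification $\Lambda_\BC=Z$ such that, for all families $E$, $G$ over any $T$:
\begin{enumerate}
\item[(a)] $\Tr(x\,e^{a_E})=\langle x,v(E)\rangle$ for all $x\in\Lambda_\BC$.
\item[(b)] The element $\sum\phi_\mu e^{a_E}\phi^\mu$ of $\CA(G,G)$ is the image of $v(E)\in H^*(T)\otimes Z$.
\item[(c)] The unit of $Z$ is $\sigma$. We have $x\star y=\langle x,y\rangle\bar\sigma$ for $x,y\in\Lambda^{1,1}$, and $\bar\sigma$ annihilates $\Lambda^{1,1}\oplus\BC\bar\sigma$.
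\end{enumerate}
\end{prop}

\begin{proof}
(a) Send $x$ to the component of
\[
x^\dagger\sqrt{\td_S}\;e^{b}\in\Ext^*(\CO_\Delta,\Delta_*R_S)
\]
along the summand $\Omega_S^2[2]=\sigma\cdot\CO_S[2]$. This maps $H^{p,q}(S)$ to $Z^{q-p+2}$ and $\sigma$ to the unit, and
\[
\Tr(x\,e^{a_E})=\int_Sx^\dagger\sqrt{\td_S}\,\tr\big(e^{b_E}e^{a_E}\big)=\langle x,v(E)\rangle .
\]
Taking $E=\CO_\Delta$ shows that $\Lambda_\BC\to Z$ is injective. Since $\mathcal{E}xt^q(\CO_\Delta,\CO_\Delta)=\wedge^qT_S\cong\Omega_S^q$, the local-to-global spectral sequence gives $\dim Z\le24$. So the map is bijective.

(b) We first show that the element comes from some $c_E\in H^*(T)\otimes Z$ which does not depend on $G$. As a morphism on $T\times S$, it is the composition
\[
G\longrightarrow\pi^*\CA(E,G)\otimes E[2]\xrightarrow{\ 1\otimes e^{a_E}\ }\pi^*\CA(E,G)\otimes E\otimes R_T[2]\xrightarrow{\ \mathrm{ev}\ }G\otimes R_T[2].
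\]
The first arrow is the copairing. As Serre duality is the adjunction between $\pi_*$ and $\pi^!$, this arrow is $G\to E^\vee\otimes G\otimes E$ followed by the unit $\mathrm{id}\to\pi^!\pi_*$ on $E^\vee\otimes G$. By base change, the unit is induced by the morphism of kernels $\CO_\Delta\to\CO_{S\times S}[2]=\mathrm{pr}_1^!\CO_S$ adjoint to $\mathrm{pr}_{1*}\CO_\Delta=\CO_S$. The whole composition is therefore induced by morphisms of kernels on $T\times S\times S$,
\[
\CO_{T\times\Delta}\longrightarrow E^\vee\boxtimes_TE[2]\xrightarrow{\ 1\boxtimes e^{a_E}\ }E^\vee\boxtimes_TE\otimes R_T[2]\longrightarrow\CO_{T\times\Delta}\otimes R_T[2],
\]
the last being restriction to the diagonal followed by evaluation. By the K\"unneth formula their composition is a class $c_E\in H^*(T)\otimes Z$.

To identify $c_E$, enlarge the base to $T\times S$. Pull back $E$, and with it $c_E$, from the first factor, and let $G$ be the pullback of the family $\CO_\Delta$ from the second. By \eqref{atiyah} and Grothendieck--Riemann--Roch,
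\[
\sum\Tr\big(e^{a_G}\phi_\mu e^{-a_E}\phi^\mu\big)=\ch\,\CA(E,G)=\int_Sv(E^\vee)\,v(G).
\]
Apply the involution which is $(-1)^p$ on $H^{p,q}(T)$ and trivial on the second factor. It turns $-a_E$ into $a_E$ and $v(E^\vee)$ into $v(E)^\dagger$. Using (a) on the left we find $\langle c_E,v(G)\rangle=\langle v(E),v(G)\rangle$. Since $v(G)$ is nondegenerate, $c_E=v(E)$.

(c) By (a) and (b),
\[
\sum\Tr\big(x\,e^{a_G}\phi_\mu e^{a_E}\phi^\mu\big)=\langle x\star v(E),v(G)\rangle .
\]
The left side is symmetric in $E$ and $G$, because $\Tr$ is cyclic and $x$ is central. Taking for $E$, $G$ the two pullbacks of $\CO_\Delta$ to the base $S\times S$ gives $\langle x\star y,z\rangle=\langle x\star z,y\rangle$ for all $x,y,z$. In particular $\langle x\star y,\sigma\rangle=\langle x,y\rangle$. The claim follows, since $Z^0=\BC\sigma$, $Z^2=\Lambda^{1,1}$ and $Z^4=\BC\bar\sigma$.
\end{proof}

\subsection{The contraction operator}
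Now take $T=M$, $\CA=\CA(\CF,\CF)$ and $V=T_M[-1]$, so that $R_M=\Sym(V^\vee)$. The element $X=a_\CF+\lambda$ of $\CA$ is linear in $V^\vee$, so it is a morphism $X\colon V\to\CA$. Define
\[
t_i(x)=\Tr(xX^i)\in H^*(M,\Omega_M^i).
\]
By Proposition~\ref{prop:cardy}(a) we have $\sum_it_i(x)/i!=\langle x,u_v\rangle$. Since $u_v$ is a Hodge class, this says that
\begin{equation}\label{dictionary}
t_i(x)=i!\,B_i(x)\ \ (x\in\Lambda^{1,1}),\qquad t_i(\sigma)=-i!\,B_{i-1}(\sigma),\qquad t_i(\bar\sigma)=-i!\,B_{i+1}(\bar\sigma),
\end{equation}
and that these classes have Hodge types $(i,i)$, $(i,i-2)$ and $(i,i+2)$. With $s=t_0(\bar\sigma)\in H^2(M,\CO_M)$ we get
\begin{equation}\label{low}
t_0(x)=\langle x,v\rangle+\langle x,\sigma\rangle s,\qquad t_1(\sigma)=t_1(v)=0.
\end{equation}
Extend the $t_i$ linearly over $\BC[s]$, and put
\[
\eta=\frac{v-\frac12s\,\sigma}{\langle v,v\rangle}.
\]
We also view $\eta$ as a central morphism $\CO_M[-2]\to\CA$. From \eqref{low} and $v\star v=\langle v,v\rangle\bar\sigma$ we find
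\[
\Tr(\eta)=1,\qquad\Tr(1)=\Tr(\eta^2)=\Tr(X)=\Tr(\eta X)=0.
\]
By (I) and the first equation, $(1,X,\eta)\colon\CO_M\oplus V\oplus\CO_M[-2]\to\CA$ is an isomorphism. By the others, $1$ and $\eta$ span a hyperbolic plane orthogonal to $V$. So the pairing restricts to a perfect symmetric pairing on $V$; this is Mukai's symplectic form on $T_M$. Its copairing $\Pi\colon\CO_M[-2]\to V\otimes V$, the Poisson bivector, satisfies
\begin{equation}\label{casimir}
(X\otimes X)(\Pi)=\sum\phi_\mu\otimes\phi^\mu-1\otimes\eta-\eta\otimes1.
\end{equation}

Let $\sD\colon\Sym^k(V^\vee)\to\Sym^{k-2}(V^\vee)[2]$ be the Laplacian, that is, the sum of the contractions with $\Pi$ over all ordered pairs of distinct factors. It is given by a map of vector bundles $\Omega_M^k\to\Omega_M^{k-2}$, and $\sD^n\colon\Omega_M^{2n}\to\CO_M$ is an isomorphism because $\Pi$ is nondegenerate. On $H^*(M,\BC)$ it induces a $\BC[s]$-linear operator of type $(-2,0)$ with
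\begin{equation}\label{leibniz}
\sD(fg)=\sD(f)\,g+f\,\sD(g)+2\,\Gamma(f,g).
\end{equation}
Here $\Gamma(f,g)$ contracts one factor of $f$ with one factor of $g$, and is a derivation in each argument.

\begin{prop}\label{prop:D}
Let $z_\nu$, $z^\nu$ be bases of $\Lambda_\BC$ which are dual under $\langle\ ,\ \rangle$, and put $t_i=0$ for $i<0$. Then
\begin{align}
\Gamma\big(t_i(x),t_j(y)\big)&=ij\,\big[\,t_{i+j-2}(x\star y)-t_{i-1}(x)\,t_{j-1}(\eta\star y)-t_{i-1}(\eta\star x)\,t_{j-1}(y)\,\big],\label{join}\\
\sD\,t_i(x)&=i\sum_{j+k=i-2}\ \sum_\nu t_j(x\star z_\nu)\,t_k(z^\nu)\;-\;2i(i-1)\,t_{i-2}(\eta\star x).\label{cut}
\end{align}
\end{prop}

\begin{proof}
Write $\sum\psi\otimes\psi'$ for the tensor \eqref{casimir}. A contraction replaces two occurrences of $X$ by $\psi$ and $\psi'$. As $\Tr$ is cyclic and $x$, $y$ are central, the two left sides are
\[
ij\sum\Tr(xX^{i-1}\psi)\Tr(\psi'yX^{j-1})\qquad\text{and}\qquad i\sum_{j+k=i-2}\ \sum\Tr(xX^j\psi X^k\psi').
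\]
The last two terms of \eqref{casimir} produce the terms containing $\eta$. The first term produces the others, by the identities
\[
\sum\phi_\mu\Tr(\phi^\mu yX^{j-1})=yX^{j-1},\qquad \sum\phi_\mu X^k\phi^\mu=\sum_\nu t_k(z^\nu)\,z_\nu .
\]
The first of these defines the copairing. The second is the $\Omega_M^k$-component of Proposition~\ref{prop:cardy}(b) for $E=G=\CF$, after multiplication by $e^\lambda$.
\end{proof}

\subsection{Universality}\label{sec:univ}
Let $P$ be a polynomial with rational coefficients, to be evaluated on the classes $B_i(x_j)$, $1\le j\le k$, and $c_r(T_M)$. We can now prove the main result.

\begin{thm}[universality]\label{thm:univ}
For every $(k+1)\times(k+1)$ matrix $A$ there is a number $I(P,A)$ with the following property. Whenever $\dim M>2$ and $x_1,\dots,x_k\in\Lambda_\BC$ are such that $v,x_1,\dots,x_k$ has Gram matrix $A$ under the Mukai pairing, we have
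\[
\int_MP\big(B_i(x_j),c_r(T_M)\big)=I(P,A).
\]
The number is rational if the $x_j$ lie in $\Lambda$.
\end{thm}

We first compare two moduli spaces.

\begin{prop}\label{prop:compare}
Let $M$, $M'$ be moduli spaces of dimension $2n>2$ on $K3$ surfaces $S$, $S'$, and let $g\colon\Lambda_\BC\to\Lambda'_\BC$ be an isometry of the Mukai pairings with $gv=v'$. Then
\[
\int_MP\big(B_i(x_j),c_r(T_M)\big)=\int_{M'}P\big(B_i(gx_j),c_r(T_{M'})\big).
\]
\end{prop}

\begin{proof}
An isometry takes dual bases to dual bases. So by \eqref{tangent-point} we may assume that $P$ does not involve the $c_r$. Let $N\subset\Lambda^{1,1}$ be the orthogonal complement of $v,\sigma,\bar\sigma$. It is nondegenerate of dimension $21$ and stable under complex conjugation.

\emph{Step 1. The claim holds if $g\sigma=\sigma'$ and $g\bar\sigma=\bar\sigma'$.}
Consider the polynomial ring in symbols $s$ and $t_i(x)$, where $i\ge1$ and $t_i(x)$ is linear in $x$, bigraded by Hodge type. By \eqref{dictionary} and \eqref{low} our integrands are given by elements $Q$ of this ring. Formulas \eqref{low}, \eqref{leibniz}, \eqref{join} and \eqref{cut} lift $\sD$ to a $\BC[s]$-linear operator of type $(-2,0)$ on it. Applying $\sD^n$ to the $(2n,2n)$-part of $Q$ gives $w(Q)s^n$ for a number $w(Q)$. All these formulas refer only to the Mukai pairing and to $v,\sigma,\bar\sigma$, so $w$ is preserved by $g$.

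On cohomology, $\sD^n\colon H^{2n,2n}(M)\to H^{0,2n}(M)$ is bijective. Hence
\[
\int_MQ=\kappa_M\,w(Q),\qquad\text{where }\kappa_M=\int_M(\sD^n)^{-1}(s^n).
\]
For $Q=c_{2n}(-B(v))$ the left side is $1$ by \eqref{tangent-point}, and likewise on $M'$. So $\kappa_M=\kappa_{M'}$.

\emph{Step 2. The claim holds if $M'=M$ and $g\in\SO(v^\perp)$.}
For $a\in N$ consider the derivation $\delta_a=\Gamma(t_1(a),-)$ of $H^*(M,\BC)$. It has type $(-1,1)$ and $H^{2n+1,2n-1}(M)=0$, so $\int_M\delta_a(f)=0$ for all $f$. Since $t_0(a)=t_0(\eta\star a)=0$, formula \eqref{join} gives $\delta_at_j(y)=j\,t_{j-1}(a\star y)$. By \eqref{dictionary} this reads
\[
\delta_aB_j(y)=B_j\big((a,y)\,\bar\sigma-(\bar\sigma,y)\,a\big).
\]
Thus every multilinear form $\int_MB_{i_1}(-)\cdots B_{i_\ell}(-)$ on $\Lambda_\BC$ is annihilated by $N\wedge\bar\sigma\subset\wedge^2v^\perp=\mathfrak{so}(v^\perp)$. The form is real, so it is annihilated by $N\wedge\sigma$ as well. The brackets $[a\wedge\sigma,a'\wedge\bar\sigma]=\pm\,a\wedge a'\pm(a,a')\,\sigma\wedge\bar\sigma$ span the remaining summands $\wedge^2N\oplus\BC\,\sigma\wedge\bar\sigma$ of $\mathfrak{so}(v^\perp)$. The form is therefore invariant under the connected group $\SO(v^\perp)$.

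\emph{Step 3. The general case.}
Any isometry $N\to N'$ extends to an isometry $g_0$ as in Step~1. After composing with a reflection of $N$ if necessary, $g_0^{-1}g$ lies in $\SO(v^\perp)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The entry $(v,v)$ of $A$ determines $n$. Fix one moduli space of dimension $2n$. Its integral is a polynomial function of $x_1,\dots,x_k\in\BC v\oplus v^\perp$, which is invariant under $\mathrm{O}(v^\perp)$ by Proposition~\ref{prop:compare}. The polynomial invariants of a list of vectors under a complex orthogonal group are generated by their inner products \cite[Chapter~II]{Weyl}. So the integral is a polynomial in the $(v,x_i)$ and $(x_i,x_j)$, and we let $I(P,A)$ be its value at $A$. Any other moduli space of dimension $2n$ is related to the fixed one by an isometry as in Step~3, and Proposition~\ref{prop:compare} shows that the same polynomial computes its integrals. For $x_j\in\Lambda$ the integrand is a rational class.
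\end{proof}

\begin{rmk}
The proof gives a closed formula. On $S^{[n]}$, for $L\in H^{1,1}(S)$, we have $\sD^n\big(t_1(L)^{2n}\big)=(2n)!\,(-sL^2)^n$, and it is classical that $\int B_1(L)^{2n}=\frac{(2n)!}{2^nn!}(L^2)^n$. This evaluates $\kappa_M$, and for every $M$ and every polynomial $Q$ of type $(2n,2n)$ we obtain
\[
\int_MQ=\frac1{2^nn!}\,\sD^nQ\,\Big|_{s=-1}.
\]
For example, when $n=2$ this yields $\int_MB_2(v)^2=\frac{23}4$ and $\int_MB_4(v)=-\frac5{16}$. So $c_4(-B(v))=\frac12B_2(v)^2+6B_4(v)$ has integral $1$, in agreement with \eqref{tangent-point}.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:univ} has the same proof if $\CF$ is only a twisted universal sheaf. Represent the twist by a cocycle of roots of unity. It is locally constant, so the Atiyah class and $\ch(\CF)$ are still defined. The complexes $\CA(\CF,\CF)$ and $\CF^\vee\boxtimes_M\CF$ are untwisted. Grothendieck--Riemann--Roch applies after tensoring with a vector bundle on $M$ of the opposite twist, and (II) is proved in this setting in \cite[Section~3]{Gen}.
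\end{rmk}

\subsection{Case of dimension 2}\label{sec:dim2}
Let $n=1$, with $v$ of any rank. As in \cite{Ob}, we use Mukai's theorem that $M$ is a $K3$ surface and that
\[
\Phi\colon\Lambda\to H^*(M,\BZ),\qquad\Phi(x)=\sqrt{\td_M}\;\pi_{M*}\big(v(\CF)\,x\big)
\]
is an isometry of Mukai lattices (\cite{Mukai}, see also \cite[Chapter~16]{Huy}). The vector $y_\CF=\Phi^{-1}(1)$ records the choice of universal sheaf. The components $\Phi_i(x)\in H^{2i}(M)$ satisfy
\begin{gather*}
\Phi_0(x)=-(x,v^\vee),\qquad\int_M\Phi_2(x)=-(x,y_\CF),\\
\int_M\Phi_1(x)\Phi_1(y)=(x,y)+\int_M\big(\Phi_0(x)\Phi_2(y)+\Phi_0(y)\Phi_2(x)\big).
\end{gather*}
The first equation follows by restricting to a point of $M$, and the other two hold because $\Phi$ is an isometry. For homogeneous $\gamma$, the descendent $\tau_k(\gamma)$ is a homogeneous component of $\Phi(\gamma/\sqrt{\td_S})/\sqrt{\td_M}$. Together with $c_1(T_M)=0$ and $\int_Mc_2(T_M)=24$, these equations evaluate every integral \eqref{integral}.

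\subsection{Proof of Theorem~\ref{thm:main}}
For $n=0$ the descendents are numbers read off from $v$. For $n=1$ the integrals were evaluated in Section~\ref{sec:dim2}.

Let $n\ge2$. Since the $B_i(x)$ generate $H^*(M,\BQ)$, we have $\lambda=B_1(y_\CF)$ for some $y_\CF\in\Lambda_\BQ$, which again records the choice of universal sheaf. For homogeneous $\gamma$, the descendent $\tau_k(\gamma)$ is the component of degree $2k+\deg\gamma-4$ of
\[
e^{-B_1(y_\CF)}\,B\big(\gamma^\vee/\sqrt{\td_S}\big).
\]
The vector $v$ and the Mukai vector $v'=1-(n-1)\pt$ of $S^{[n]}$ have the same nonzero square, so one of $v\pm v'$ is not isotropic. Up to sign, the reflection in it is a rational isometry taking $v$ to $v'$. Proposition~\ref{prop:compare} now rewrites \eqref{integral} as the integral over $S^{[n]}$ of an explicit polynomial in Chern classes and classes $B_i(x)$. By their definition, the latter are explicit polynomials in descendents. \qed

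\section{The G\"ottsche--Kool conjecture}\label{sec:GK}
This section condenses the deduction in \cite[Section~3]{Ob}. Assume $\rho=\rk(v)>0$ and $n\ge1$; for $n=0$ both sides of Theorem~\ref{thm:GK} are $1$. Write $x=(\rk(x),c_1(x),v_2(x))$ for $x\in\Lambda_\BC$, and let $C_i(x)\in H^{2i}(M)$ be the components of
\[
C(x)=\pi_{M*}\big(\ch(\overline\CF)\sqrt{\td_S}\;x\big).
\]

\begin{lemma}\label{lem:C}
The integral over $M$ of a given polynomial in the $C_i(x_j)$ depends only on $n$ and on the numbers $\rk(x_j)/\rho$, $\rho\,v_2(x_j)$ and $c_1(x_j)\cdot c_1(x_l)$.
\end{lemma}

\begin{proof}
Let $n\ge2$. We have $c_1(\CF)=B_1(\pt)-\rho\lambda+c_1(v)$, and hence
\[
C(x)=e^{-B_1(\pt/\rho)}B(hx),\qquad hx=e^{c_1(v)/\rho}x^\vee .
\]
The isometry $h$ fixes $\pt$ and takes $(\rho,0,(1-n)/\rho)$ to $v$. So the list $v$, $\pt/\rho$, $hx_j$ has the same Gram matrix as the list $(\rho,0,(1-n)/\rho)$, $\pt/\rho$, $x_j$. That matrix depends only on the stated numbers, and Theorem~\ref{thm:univ} applies.

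Let $n=1$. The map $\Psi=\sqrt{\td_M}\,C$ differs from $\Phi$ by exponentials of divisor classes on both sides, so it is an isometry. We have $C_0(x)=\rho\,v_2(x)$ and $C_1(\pt)=0$. As $\Psi(\pt)$ is isotropic, it equals $(\rho,0,0)$. Pairing $\Psi(x)$ with $\Psi(\pt)$ and with $\Psi(y)$ now gives
\[
\int_MC_2(x)=\rk(x)/\rho-\rho\,v_2(x),\qquad\int_MC_1(x)C_1(y)=c_1(x)\cdot c_1(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GK}]
We have $\alpha_M=-C(v(\alpha))$, $\mu(L)=-C_1(L)$ and $\mu(\pt)=-C_2(\pt)$. The list $v(\alpha),L,u\pt$ on $M$ and the list $v(\beta),L,u\rho\,\pt$ on $S^{[n]}$ give the same numbers in Lemma~\ref{lem:C}.
\end{proof}

\end{document}
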